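\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem*{mainthm}{Main theorem}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{ntt}[equation]{}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\pf}[1]{\langle\!\langle #1\rangle\!\rangle}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}

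\title{Index reduction along towers of homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study finite towers of fields in which every step is the function field of a
homogeneous space defined over the previous field. For algebras over a rational
function field we prove a lower bound for the index which depends on the tower of
constants only through its length.

It follows that over a tower of length $k$ the index of the generic intersection of
$r$ diagonal hypersurfaces of prime degree $p$ is divisible by
$p^{\lfloor r/2^k\rfloor}$, however large its dimension is. Consequently, for every
$k$ there is an intersection of quadrics which acquires a point in $k$ steps and no
zero-cycle of odd degree in fewer steps. The required length is also unbounded for
towers of $(n+1)$-fold Pfister quadrics, for every $n$. The corresponding questions
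for infinite towers are not settled here.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article asks how many times one must split homogeneous spaces, one after another,
before a given variety acquires a zero-cycle of degree prime to $p$.

\begin{ntt}[Cohomological dimension and rational points]
Over a field of characteristic $0$ and of cohomological dimension at most $1$ every
homogeneous space of a connected linear algebraic group has a rational point. This is
due to Steinberg and Springer (see \cite[Chapter~III, \S2]{Serre}). Conversely, one can
construct such fields by passing to the function fields of all homogeneous spaces and
repeating this infinitely often. Merkurjev \cite{Me91} used a tower of this kind, made
of quadrics, to obtain fields of cohomological dimension $2$ with large $u$-invariant.

The repetition is what makes these fields hard to understand. A homogeneous space used
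in the second step is defined over a function field and can be arbitrarily ramified.
Towers also give points to varieties which are not homogeneous: by the arguments of
Brauer \cite{Br45} and Leep \cite{Le84}, a system of $r$ quadratic forms in sufficiently
many variables has a zero over every field of cohomological dimension $1$.
To our knowledge it is open whether the $u$-invariant of $F(t)$ is finite for all such
fields $F$.
\end{ntt}

\begin{ntt}[Morava $K$-theory and splitting fields]
The effect of a single step is visible in motives. By Panin \cite{Pa94} the $K^0$-motive
of a twisted flag variety is determined by its Tits algebras, and this underlies the
index reduction formulas of \cite{MPW96}. Sechin and Semenov \cite{SS} proposed that the
Morava $K$-theory $K(n)^*$ plays the same role for cohomological invariants of degree
$n+1$. For $p=2$ Lavrenov and Sechin \cite{LS} constructed the corresponding invertible
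$K(n)$-motives and studied the extensions of the base field which create no new rational
cycles.

Extensions of the latter type can be iterated freely. A step which kills a Brauer class
does create new rational classes in $K^0$. For such steps Colliot-Th\'el\`ene and Madore
\cite{CTM04} used a degree formula, and obtained del Pezzo surfaces of index greater than
$1$ over fields of cohomological dimension $1$; see also \cite{CT05}. That method relies on
the dimension of the variety being small. The obstruction given below does not depend on
the dimension.
\end{ntt}

\begin{ntt}[Main results]
Fix a prime $p$. A \emph{$p$-tower of length $k$} is a chain of field extensions with $k$
homogeneous steps. In each of them one may split any family of homogeneous spaces of
connected linear groups, with arbitrary stabilizers. Between these steps we allow, at no
cost, purely transcendental extensions, finite extensions of degree prime to $p$, and
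function fields of varieties with split $K^0$-motive (Definition~\ref{def:tower}).

\begin{mainthm}
Let $k_0$ be a field of characteristic $0$ containing the $p$-th roots of unity, let
$N>r$ be even, and let $F=k_0(a_{ij})$ be the rational function field in $rN$ variables.
Let $X\subset\pp^{N-1}_F$ be given by
$$\sum_{j=1}^N a_{ij}x_j^p=0,\qquad 1\le i\le r.$$
If $E/F$ is a $p$-tower of length $k$, then the degree of every closed point of $X_E$ is
divisible by $p^{\lfloor r/2^k\rfloor}$.
\end{mainthm}

For $p=2$ and $N\ge 3^r$ the variety $X$ has a point after $r$ steps. Hence the hierarchy
of towers by length is strict (Corollary~\ref{cor:strict}). We also obtain quadratic forms
over $F(t)$ of arbitrarily large dimension which stay anisotropic along all towers of a given
length (Corollary~\ref{cor:form}). In Theorem~\ref{thm:pfister} we treat towers of
$(n+1)$-fold Pfister quadrics, which lead to fields of cohomological $2$-dimension $n$.

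The main tool is Theorem~\ref{thm:double}. Let $B$ be a central simple algebra over $F(t)$
and let $B'$ be its copy over $F(t')$. A homogeneous space over $F$ can lower the index of
$B$ only through algebras which do not depend on $t$, and these cancel in $B\otimes B'^{\op}$.
Thus the index of $B$ after one step is bounded in terms of the index of $B\otimes B'^{\op}$
before this step. The bound does not involve the homogeneous space, so it can be iterated
with no control of ramification.

The passage to equivariant sheaves in the proof is the usual route to index reduction
formulas (cf.\ \cite{SvdB92}, \cite{MPW96}), and we rely on a theorem of Merkurjev
\cite{Me97} for it. Tensor products of algebras over independent function fields were
studied by Rowen and Saltman \cite{RS}. The algebras of Section~\ref{sec:diag} are the
classical generalized Clifford algebras; Matzri \cite{Mat} uses Kummer spaces of this kind
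to bound symbol length.
\end{ntt}

\begin{ntt}[What is not proved]
The motivating problem concerns infinite towers, and we fall short of it. We do not decide
whether $u(F(t))$ can be infinite for a field $F$ of cohomological dimension $1$. Our results
show that a bound for $u(F(t))$ cannot come from towers of bounded length.
Remark~\ref{rem:limit} explains why the method stops there. Also, for $r$ quadrics in many
variables we only locate the minimal length between $\log_2 r$ and $r$.
\end{ntt}

\section{Definitions and notation}

All fields have characteristic $0$. We write $v_p$ for the $p$-adic valuation on $\zz$.
The \emph{index} $\ind X$ of a variety $X$ is the greatest common divisor of the degrees of
its closed points. For quadratic forms we follow \cite{EKM}.

A \emph{homogeneous space} over $F$ is a non-empty $F$-variety $Y$ with an action of a
connected linear algebraic $F$-group $G$ such that $G(\overline F)$ is transitive on
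$Y(\overline F)$. Such a variety is smooth, quasi-projective and geometrically integral.
Finite products and Weil restrictions of homogeneous spaces are homogeneous spaces.

The letter $t$ denotes a finite tuple of variables. For a central simple $F(t)$-algebra $B$
and an extension $E/F$ we put $B_E=B\otimes_{F(t)}E(t)$. Let $t'$ be a second tuple of the
same length, and let $B'$ be the $F(t')$-algebra obtained from $B$ by renaming $t$ to $t'$.
We define
$$B^{[1]}=B_{F(t,t')}\otimes_{F(t,t')}(B'_{F(t,t')})^{\op},\qquad
B^{[0]}=B,\qquad B^{[k+1]}=(B^{[k]})^{[1]}.$$
So $B^{[k]}$ is a tensor product of $2^k$ copies of $B$ and $B^{\op}$ in independent
variables. Its formation commutes with extensions of $F$.

\begin{dfn}\label{def:tower}
Let $E/F$ be a field extension and let $p$ be a prime.
\begin{enumerate}
\item The extension is \emph{homogeneous} if $E$ is a directed union of subfields of the form
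$F(Y)$, where $Y$ is a homogeneous space over $F$.
\item It is \emph{$p$-neutral} if $v_p(\ind B_E)=v_p(\ind B)$ for all tuples $t$ and all
central simple $F(t)$-algebras $B$.
\item It is a \emph{$p$-tower of length $k$} if there is a chain
$F=F_0\subset\dots\subset F_m=E$ in which $k$ steps are homogeneous and all remaining steps
are $p$-neutral.
\end{enumerate}
\end{dfn}

The trivial extension is homogeneous. Hence a tower of length $k$ is also a tower of any
greater length.

\begin{lem}\label{lem:neutral}
The following extensions are $p$-neutral:
\begin{enumerate}
\item purely transcendental extensions, and finite extensions of degree prime to $p$;
\item $F(Y)/F$, where $Y$ is smooth, projective and geometrically integral, and the
$K^0\otimes\zz_{(p)}$-motive of $Y$ is a sum of Tate motives;
\item successive $p$-neutral extensions, and directed unions of $p$-neutral extensions.
\end{enumerate}
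\end{lem}

\begin{proof}
Parts (1) and (3) are standard properties of the index. For (2) put $K=F(t)$ and let $S$ be
the Severi--Brauer variety of a $K$-algebra $B$ of degree $d\ge2$. We use
$\zz_{(p)}$-coefficients. Since the motive of $Y$ is split, $K^0(Y_K\times S)$ is generated by
external products. By localization, $K^0(S)\to K^0(S_{K(Y)})$ is therefore surjective.
By Quillen \cite[\S8]{Qu73} the image of $K^0(S)$ in $K^0(\pp^{d-1})$ has the basis
$\ind(B^{\otimes i})[\OO(-i)]$, $0\le i<d$, and likewise over $K(Y)$. Take $i=1$.
\end{proof}

Part (2) applies for $p=2$ to quadrics of forms from $I^3$, by \cite{Pa94};
cf.\ \cite[Section~6]{SS}. In particular, a $2$-tower may contain arbitrarily many steps
which kill symbols of degree at least $3$.

\section{$K^0$ of homogeneous spaces and the doubling inequality}

\begin{ntt}[Equivariant $K$-theory]
For a $G$-variety $Z$ we denote by $K_0'(Z)$ and $K_0'(G;Z)$ the Grothendieck groups of
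coherent and of $G$-equivariant coherent sheaves. We need the following case of Merkurjev's
theorem on factorial groups.
\end{ntt}

\begin{prop}[Merkurjev, \cite{Me97}, see also \cite{Me05}]\label{prop:merk}
Let $G$ be the product of a simply connected semisimple group and a quasi-trivial torus over
a field. Then $K_0'(G;Z)\to K_0'(Z)$ is surjective for every quasi-projective $G$-variety $Z$.
\end{prop}

\begin{ntt}[Simple equivariant sheaves]
Let $Y$ be a homogeneous space of $G$ over $F$, and put $K=F(t)$. Over $\overline F$ the
equivariant coherent sheaves on $Y$ are the finite-dimensional representations of the
stabilizer of a point. Hence equivariant coherent sheaves on $Y$ and on $Y_K$ are locally free
and have finite length. Their $\Hom$-spaces are finite-dimensional and commute with field
extensions.
\end{ntt}

\begin{lem}\label{lem:simple}
Let $\cV$ be a simple equivariant sheaf on $Y$. Let $C=\End_G(\cV)$, let $L$ be the center of
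this division algebra, and let $c$ be its degree over $L$. Then
\begin{enumerate}
\item $\rk\cV$ is divisible by $[L:F]\,c$;
\item $\cV_K$ is simple.
\end{enumerate}
Moreover, every non-zero equivariant coherent sheaf $\cE$ on $Y_K$ receives a non-zero
equivariant map from $\cV_K$ for some simple $\cV$.
\end{lem}

\begin{proof}
(1) As $Y$ is geometrically integral, $L\otimes_FF(Y)$ is a field. The generic fiber of $\cV$
is a module over $C\otimes_FF(Y)$, which is central simple of degree $c$ over this field.

(2) The socle of $\cV_{\overline F}$ is Galois stable, so it descends to a non-zero subobject
of $\cV$. Thus $\cV_{\overline F}$ is semisimple. Irreducible representations over
$\overline F$ stay irreducible over $\overline K$, so $\cV_{\overline K}$ is semisimple as well.
The existence of a retraction onto a given subobject is a linear condition. Therefore $\cV_K$
is semisimple. Its endomorphism ring $C\otimes_FF(t)$ is a division ring, so it is simple.

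For the last claim consider the direct image of $\cE$ under the affine morphism $Y_K\to Y$.
This is a non-zero equivariant quasi-coherent sheaf. It is the union of its equivariant coherent
subsheaves, and so it contains a simple sheaf $\cV$. Adjunction gives the required map.
\end{proof}

\begin{prop}\label{prop:constant}
Let $Y$ be a homogeneous space over $F$, let $B$ be a central simple $F(t)$-algebra, and let $p$
be a prime. Then there are a finite extension $L/F$ and a central simple $L$-algebra $C$ such that
$$v_p\big([L:F]\cdot\ind(C\otimes_LB_L)\big)\le v_p\big(\ind B_{F(Y)}\big).$$
\end{prop}

\begin{proof}
We first change the group $G$ acting on $Y$. Let $U$ be its unipotent radical. The quotient
$Y/U$ exists and is a homogeneous space of $G/U$. The generic fiber of $Y\to Y/U$ is a
homogeneous space of a unipotent group in characteristic $0$, so it has a rational point and is
an affine space (see \cite[\S3]{Bo96}). Hence $F(Y)$ is purely transcendental over $F(Y/U)$, and
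we may assume that $G$ is reductive. Then $G$ is a quotient of the product of the simply connected
cover of its derived subgroup and a quasi-trivial torus. We replace $G$ by this product.

Put $K=F(t)$ and $d=\deg B$. By a \emph{$B$-sheaf} we mean a coherent sheaf on $Y_K$ with an
$\OO$-linear right action of $B$. It is called equivariant if it has an action of $G_K$ commuting
with $B$. Ranks are taken over $\OO$. A simple module over $B_{F(Y)}=B\otimes_KK(Y)$ extends to a
$B$-sheaf $\cE_0$, and
$$\rk\cE_0=d\cdot\ind B_{F(Y)}.$$

Let $S$ be the Severi--Brauer variety over $K$ carrying a vector bundle $\cJ$ with
$\End(\cJ)=B$ and $\cJ_{\overline K}\simeq\OO(-1)^{\oplus d}$. Let $G_K$ act trivially on $S$, and
let $\pi\colon Y_K\times S\to Y_K$ be the projection. For a coherent sheaf $\cF$ on $Y_K\times S$
the sheaves $R^i\pi_*\mathcal{H}om(\cJ,\cF)$ are $B$-sheaves, and they are equivariant if $\cF$ is.
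The formula
$$\rho(\cF)=\sum_i(-1)^i\rk R^i\pi_*\mathcal{H}om(\cJ,\cF)$$
defines a homomorphism $\rho\colon K_0'(Y_K\times S)\to\zz$. The bundle $\mathcal{E}nd(\cJ)$ has no
higher cohomology, so $\rho(\pi^*\cE_0\otimes_B\cJ)=\rk\cE_0$. By Proposition~\ref{prop:merk} the
number $\rk\cE_0$ is therefore an integral linear combination of ranks of equivariant $B$-sheaves.
Passing to composition factors, we find a simple equivariant $B$-sheaf $\cE$ with
\begin{equation}\label{eq:rank}
v_p(\rk\cE)\le v_p(d)+v_p(\ind B_{F(Y)}).
\end{equation}

By Lemma~\ref{lem:simple} there is a simple equivariant sheaf $\cV$ on $Y$ such that
$W=\Hom_G(\cV_K,\cE)$ is non-zero. Let $C$, $L$ and $c$ be as in that lemma. The sum of the images
of all elements of $W$ is stable under $B$, so it is the whole of $\cE$. Since $\cV_K$ is simple,
we get $\cE\simeq\cV_K^{\oplus h}$ as an equivariant sheaf, and
$$\dim_KW=h\,[L:F]\,c^2.$$
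On the other hand, $W$ is a right module over $C\otimes_FB=C\otimes_LB_L$, which is a central
simple $L(t)$-algebra of degree $cd$. Hence
$$\dim_KW=[L:F]\,c\,d\,w$$
for some multiple $w$ of $\ind(C\otimes_LB_L)$. It follows that $hc=dw$. By
Lemma~\ref{lem:simple}(1) the rank $\rk\cE=h\rk\cV$ is divisible by $[L:F]\,hc=[L:F]\,dw$.
Now apply \eqref{eq:rank}.
\end{proof}

\begin{thm}\label{thm:double}
Let $E/F$ be a $p$-tower of length $k$. Then for every central simple $F(t)$-algebra $B$
$$v_p(\ind B_E)\ \ge\ 2^{-k}\,v_p(\ind B^{[k]}).$$
In particular, if $\deg B$ is a power of $p$ and $B^{[k]}$ is a division algebra, then so is $B_E$.
\end{thm}

\begin{proof}
Assume first that $E/F$ is homogeneous. The index over a directed union of fields is attained
over one of them, so we may take $E=F(Y)$. Choose $L$ and $C$ as in
Proposition~\ref{prop:constant}, and put $w=\ind(C\otimes_LB_L)$. As $C$ is defined over $L$,
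renaming the variables shows that $C\otimes_LB'_L$ has index $w$ too. In the Brauer group of
$L(t,t')$ we have
$$[(B^{[1]})_L]=[C\otimes_LB_L]-[C\otimes_LB'_L].$$
Hence $\ind B^{[1]}$ divides $[L:F]\,w^2$, and
\begin{equation}\label{eq:onestep}
v_p(\ind B^{[1]})\le 2\,v_p([L:F]\,w)\le 2\,v_p(\ind B_E).
\end{equation}

In general we argue by induction on the total number of steps, for all $t$ and $B$ at once.
Let $E'\subset E$ be the last step. If it is one of the $p$-neutral steps, the claim for $E'$ gives
the claim for $E$. Otherwise it is homogeneous and $E'/F$ has length $k-1$. We apply
\eqref{eq:onestep} to $B_{E'}$ and the induction hypothesis to $B^{[1]}$:
$$v_p(\ind B_E)\ge\tfrac12\,v_p\big(\ind(B^{[1]})_{E'}\big)
\ge 2^{-k}\,v_p\big(\ind(B^{[1]})^{[k-1]}\big)=2^{-k}\,v_p(\ind B^{[k]}).$$
The last assertion follows, since $\deg B^{[k]}=(\deg B)^{2^k}$.
\end{proof}

\begin{rem}\label{rem:limit}
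Suppose that $B_M$ is split for a finite extension $M/F$. By Tsen's theorem this always happens
when $t$ is a single variable. Then $\ind B^{[k]}$ divides $[M:F]$ for all $k$, and the bound of
Theorem~\ref{thm:double} tends to $0$. So for such $B$ the theorem gives no bound along an
infinite tower beyond non-triviality.
\end{rem}

\section{Zero-cycles on diagonal complete intersections}\label{sec:diag}

\begin{ntt}[The varieties]
Let $k_0$ contain a primitive $p$-th root of unity $\zeta$. Let $r\ge1$, let $N>r$ be even, and put
$F=k_0(a_{ij}\mid 1\le i\le r,\ 1\le j\le N)$. We denote by $X\subset\pp^{N-1}_F$ the zero locus of
the forms $\sum_ja_{ij}x_j^p$, $1\le i\le r$.

All $r\times r$ minors of $(a_{ij})$ are non-zero. Hence every point of $X$ has at least $r+1$
non-zero coordinates, and the Jacobian matrix has rank $r$ there. So $X$ is a smooth complete
intersection. It is a Fano variety if $N>pr$.
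\end{ntt}

\begin{ntt}[Generalized Clifford algebras]
Let $t$ be a single variable, and put
$$\ell_j(t)=\sum_{i=1}^ra_{ij}t^{i-1},\qquad \varphi=\sum_{j=1}^N\ell_j(t)\,x_j^p.$$
A point of $X$ over $E$ is a zero of $\varphi$ over $E(t)$. Let $B(t)$ be the $F(t)$-algebra with
generators $z_1,\dots,z_N$ and relations
$$z_j^p=\ell_j(t),\qquad z_iz_j=\zeta z_jz_i\quad(i<j).$$

This is a twisted group algebra of $(\zz/p)^N$. An element $(c_j)$ of the radical of its commutator
pairing satisfies $\sum_{j>i}c_j=\sum_{j<i}c_j$ for all $i$. Subtracting consecutive equations gives
$c_{i+1}=-c_i$. As $N$ is even, the equation for $i=1$ then gives $c_1=0$. So the pairing is
non-degenerate, and $B(t)$ is central simple of degree $d=p^{N/2}$.

If $xy=\zeta yx$, then $(x+y)^p=x^p+y^p$. By induction we obtain
\begin{equation}\label{eq:kummer}
(x_1z_1+\dots+x_Nz_N)^p=\varphi(x_1,\dots,x_N)
\end{equation}
for all scalars $x_j$. Consequently, if $\varphi$ has a non-trivial zero over $E(t)$, then $B(t)_E$
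contains a non-zero nilpotent element, and its index divides $d/p$.
\end{ntt}

\begin{lem}\label{lem:division}
Let $1\le m\le r$. For $1\le s\le m$ let $B_s$ be either $B(t_s)$ or $B(t_s)^{\op}$. Then
$D=B_1\otimes\dots\otimes B_m$ is a division algebra over $F(t_1,\dots,t_m)$.
\end{lem}

\begin{proof}
Put $y_{sj}=\ell_j(t_s)$, and let $k_1$ be the field generated over $k_0$ by $t_1,\dots,t_m$ and all
$a_{ij}$ with $i>m$. The Vandermonde matrix $(t_s^{i-1})_{s,i\le m}$ is invertible. Hence the $y_{sj}$
are obtained from the $a_{ij}$ with $i\le m$ by an invertible affine change of variables over $k_1$.
They are therefore algebraically independent over $k_1$ and generate $F(t_1,\dots,t_m)$.

Let $R$ be the skew polynomial ring over $k_1$ in variables $z_{sj}$ which commute up to the same
roots of unity as the generators of $D$. Comparison of leading monomials shows that $R$ is a domain.
The elements $z_{sj}^p$ generate a central polynomial subring. If we identify $z_{sj}^p$ with $y_{sj}$,
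then $D$ is the localization of $R$ at the non-zero elements of this subring. So $D$ is a domain of
finite dimension over a field.
\end{proof}

\begin{thm}\label{thm:index}
If $E/F$ is a $p$-tower of length $k$, then $p^{\lfloor r/2^k\rfloor}$ divides $\ind X_E$.
\end{thm}

\begin{proof}
Put $m=\lfloor r/2^k\rfloor$; we may assume $m\ge1$. Consider
$$A=B(t_1)\otimes\dots\otimes B(t_m)$$
over $F(t_1,\dots,t_m)$. The algebra $A^{[k]}$ is a product of $2^km\le r$ factors as in
Lemma~\ref{lem:division}, so it is a division algebra. By Theorem~\ref{thm:double} we have
$\ind A_E=d^m$.

Let $E'$ be the residue field of a closed point of $X_E$. By \eqref{eq:kummer} the index of each of the
$m$ factors of $A_{E'}$ divides $d/p$. Hence $d^m=\ind A_E$ divides $[E':E]\,(d/p)^m$, that is, $p^m$
divides $[E':E]$.
\end{proof}

\begin{cor}\label{cor:form}
If $2^k\le r$, then $\varphi$ has no non-trivial zero over $E(t)$ for any $p$-tower $E/F$ of length $k$.

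In particular, for all $k$ and all even $N>2^k$ there are a field $F$ and an $N$-dimensional quadratic form
over $F(t)$, with polynomial coefficients of degree $2^k-1$, which is anisotropic over $E(t)$ for every
$2$-tower $E/F$ of length $k$.
\end{cor}

\begin{proof}
By Lemma~\ref{lem:division} and Theorem~\ref{thm:double} the algebra $B(t)_E$ is a division algebra.
Now use \eqref{eq:kummer}. For the second claim take $p=2$ and $r=2^k$.
\end{proof}

\begin{rem}
The obstruction of Theorem~\ref{thm:index} is not detected by push-forwards in Morava $K$-theories of small
height. Consider $K(n)^*$ modulo $p$ with $[p](x)=v_nx^{p^n}$, and let $h$ be the hyperplane class. The class
of $X$ in $K(n)^*(\pp^{N-1})$ equals $v_n^rh^{rp^n}$. If $N>rp^n$, then the restriction of $h^{N-1-rp^n}$ to $X$
has the invertible push-forward $v_n^r$ to $\Spec F$. So the push-forward is surjective already over $F$, as it
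is for a variety with a rational point.
\end{rem}

\section{Towers of Pfister quadrics}

In this section $p=2$ and $n\ge1$.

\begin{ntt}[Pfister steps]
An extension $M'/M$ is an \emph{$n$-Pfister step} if $M'$ is the function field of a finite product of varieties
$R_{L/M}(Q)$, where $L/M$ is a finite extension and $Q$ is the projective quadric of an $(n+1)$-fold Pfister form
over $L$. The empty product is allowed. Every Pfister step is a homogeneous extension.

By \cite[Section~6]{SS} such a quadric has a split $K(m)^*$-motive for $m<n$, and a non-split $K(n)^*$-motive if it
is anisotropic. For $n\ge2$ the $K^0$-motive of $Q$ is split, so we will need different test varieties.

Let $\pi$ be an $(n-1)$-fold Pfister form over $M$, where $\pi=\langle1\rangle$ for $n=1$. For an $r\times N$ matrix
$(b_{ij})$ over $M$ we consider the system
\begin{equation}\label{eq:system}
\sum_{j=1}^Nb_{ij}\,\pi(x_j)=0,\qquad 1\le i\le r,
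\end{equation}
in which every $x_j$ is a vector of $2^{n-1}$ variables.
\end{ntt}

The next lemma is Brauer's argument \cite{Br45} for diagonal systems.

\begin{lem}\label{lem:upper}
If $N\ge3^r$, then \eqref{eq:system} has a non-trivial solution after $r$ successive $n$-Pfister steps. It has a
non-trivial solution over $M$ if all $(n+1)$-fold Pfister forms over $M$ are isotropic.
\end{lem}

\begin{proof}
If $\pi$ becomes isotropic at some stage, there is a solution at that stage. So we assume that this does not happen.
We use induction on $r$, the case $r=0$ being trivial. We may take $N=3^r$ and divide the indices $j$ into $3^{r-1}$
triples $T$.

The restriction of the first equation to a triple is a form $\pi\otimes\langle b,b',b''\rangle$. It is either degenerate
or a neighbor of an $(n+1)$-fold Pfister form. Hence one step makes all these forms isotropic. We obtain values
$\lambda_j$ of $\pi$, not all zero in any triple, such that $\sum_{j\in T}b_{1j}\lambda_j=0$ for every $T$.

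Apply the induction hypothesis to the matrix with entries $\sum_{j\in T}b_{ij}\lambda_j$, $2\le i\le r$. After $r-1$ more
steps there are values $\mu_T$ of $\pi$, not all zero, such that
$$\sum_T\mu_T\sum_{j\in T}b_{ij}\lambda_j=0\qquad\text{for all }i.$$
As $\pi$ is multiplicative, the products $\mu_T\lambda_j$ with $j\in T$ are values of $\pi$. They give the required solution.
Under the assumption of the second claim no extension is needed at any stage.
\end{proof}

\begin{cor}\label{cor:strict}
For every $k\ge1$ there are a field $F'$ and a smooth Fano complete intersection of quadrics over $F'$ which has a rational
point over some $2$-tower of length $k$, and has even index over every $2$-tower of length $k-1$.
\end{cor}

\begin{proof}
Take $X$ and $F$ from Section~\ref{sec:diag} with $r=2^k$ and an even $N\ge3^r$. Let $\lambda$ be the least length of a
$2$-tower $E/F$ with $X(E)\ne\emptyset$. Theorem~\ref{thm:index} and Lemma~\ref{lem:upper} for $n=1$ give $k<\lambda\le r$.
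Choose such a tower of length $\lambda$, and let $F'$ be the field reached by its $(\lambda-k)$-th homogeneous step. Then $E/F'$
has length $k$.

Suppose that $X$ has a closed point of odd degree over a $2$-tower of length $k-1$ above $F'$. By Lemma~\ref{lem:neutral} its
residue field is a $2$-tower of length $\lambda-1$ above $F$. This contradicts the choice of $\lambda$.
\end{proof}

\begin{thm}\label{thm:pfister}
Let $F=k_0(a_{ij})$ be as in Section~\ref{sec:diag}. Put $F_n=F(s_1,\dots,s_{n-1})$ and $\pi=\pf{s_1,\dots,s_{n-1}}$. Let $X_n$ be
the projective $F_n$-scheme defined by \eqref{eq:system} with $b_{ij}=a_{ij}$.
\begin{enumerate}
\item If $N\ge3^r$, then $X_n$ has a rational point after $r$ successive $n$-Pfister steps. It also has a rational point over every
extension of $F_n$ of cohomological $2$-dimension at most $n$.
\item If $2^k\le r$, then $X_n$ has even index after any $k$ successive $n$-Pfister steps.
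\end{enumerate}
\end{thm}

\begin{proof}
(1) By the Milnor conjecture all $(n+1)$-fold Pfister forms over a field of cohomological $2$-dimension at most $n$ are hyperbolic.
So both claims follow from Lemma~\ref{lem:upper}.

(2) We reduce to Corollary~\ref{cor:form} by passing to residue fields. Assume that $X_n$ has a point of odd degree after $k$ steps.
Spreading out, we obtain integral $F_n$-varieties and surjective morphisms
$$U_k\to U_{k-1}\to\dots\to U_0=\Spec F_n$$
with two properties. First, every fiber of $U_j\to U_{j-1}$ is a dense open subset of a product of Weil restrictions of $(n+1)$-fold
Pfister quadrics. Second, there is a finite \'etale cover of $U_k$ of odd degree which maps to $X_n$.

For an extension $M/F$ put $\widehat M=M((s_1))\cdots((s_{n-1}))$. This is a henselian valued field containing $F_n$, with value group
$\zz^{n-1}$ and residue field $M$. We construct homogeneous extensions $F=M_0\subset M_1\subset\dots\subset M_k$ such that
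$U_j(\widehat M_j)\ne\emptyset$.

Suppose that $M=M_{j-1}$ and a point of $U_{j-1}(\widehat M)$ are given. The fiber of $U_j$ over this point is dense and open in a product
$Y$ of varieties $R_{L/\widehat M}(Q)$, where the $L$ are fields. The value group of each $L$ is free of rank $n-1$, and its residue field
$\overline L$ is finite over $M$. The isometries
$$\pf{a,b}\simeq\pf{b,a}\simeq\pf{a,-ab}$$
perform elementary operations on the values of the $n+1$ slots modulo $2$. These values lie in a vector space of dimension $n-1$. Hence,
after multiplying slots by squares, the form of $Q$ is divisible by $\pf{u,u'}$ for some units $u,u'\in L$.

Let $\overline Q$ be the quadric of $\pf{\overline u,\overline u'}$ over $\overline L$. We define $M_j$ as the function field of the product of
all $R_{\overline L/M}(\overline Q)$. Every field factor of $L\otimes_{\widehat M}\widehat M_j$ is henselian, and its residue field contains the field
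$\overline L\otimes_MM_j$, over which $\overline Q$ has a point. By Hensel's lemma $Q$ is isotropic over each of these factors. So $Y$ is rational
over $\widehat M_j$, and its dense open subset has an $\widehat M_j$-point. This completes the construction.

It follows that $X_n$ has a point over an extension $P/\widehat M_k$ of odd degree. Then the quadratic form $\pi\otimes\varphi$ is isotropic over
$P(t)$. The residue field $\overline P$ has odd degree over $M_k$, so $\overline P/F$ is a $2$-tower of length $k$. By Corollary~\ref{cor:form} the
form $\varphi$ is anisotropic over $\overline P(t)$.

Let $\Gamma$ be the value group of $P$, and equip $P(t)$ with the Gauss valuation, whose residue field is $\overline P(t)$. For every non-zero vector
$x$ the element $\varphi(x)$ is then non-zero and has value in $2\Gamma$. As $\zz^{n-1}$ has odd index in $\Gamma$, the values of the $2^{n-1}$
square-free monomials in $s_1,\dots,s_{n-1}$ are distinct modulo $2\Gamma$. Up to sign, these monomials are the coefficients of $\pi$. Therefore
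$\pi\otimes\varphi$ is anisotropic over $P(t)$, a contradiction.
\end{proof}

\end{document}
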